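\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{\textbf{Zeros of forms over nonreal fraction fields of henselian domains of dimension two and three}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an excellent henselian local domain with real closed residue field and nonreal fraction field $L$. When $R$ has dimension 2, we prove that every nonsingular form of degree $d$ in more than $d^2$ variables has a nontrivial zero over $L$, and similarly for nonsingular systems. When $R$ has dimension 3, we prove that every quadratic form of rank $\ge 9$ over $L$ is isotropic. The latter statement also holds for nonreal function fields of curves over a 2-dimensional base. These are local analogues of conjectures of Lang and Pfister, and the bounds are optimal.
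\end{abstract}

\section{Statements of results}

Let $R$ be an excellent henselian local domain of dimension $n$ whose residue field $k$ is real closed. Let $F$ be a finitely generated extension of its fraction field, of transcendence degree $m$. Suppose that $F$ is \emph{nonreal}, i.e., that $-1$ is a sum of squares in $F$.

For $n=0$, Lang \cite{La} conjectured that every form of degree $d$ in more than $d^m$ variables has a nontrivial zero over $F$. The case $d=2$ is the nonreal case of Pfister's conjecture on the $u$-invariant. It was proved for surfaces by Benoist \cite{Be1}. Over $\mathbb{R}$, Lang's conjecture has recently been proved for curves by Wu \cite{Wu} and in every dimension by Beraldo \cite{Ber}.

For $n>0$ the expected bound is $d^{n+m}$. Colliot-Th\'el\`ene, Ojanguren and Parimala \cite{CTOP} treated quadratic forms when $(n,m)=(2,0)$. Hu \cite{Hu2} studied the $u$-invariant of the particular fields $k(\!(x,y,z)\!)$, and Benoist \cite{Be2} bounded the level of $F$ for all $n$ and $m$. The difficulty for $n\ge 2$ is that one may approximate a form by forms with algebraic coefficients, but the zeros of these can vanish to arbitrarily high order at the closed point. In this paper we obtain the expected bound in the following cases.

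\begin{thm}\label{thm1}
Let $R$ be a $2$-dimensional excellent henselian local domain with real closed residue field, and assume that its fraction field $L$ is nonreal. Let $V\subseteq\mathbb{P}^{N-1}_L$ be a smooth complete intersection of hypersurfaces of degrees $d_1,\dotsc,d_s$.

If $N>d_1^2+\dots+d_s^2$, then $V(L)\neq\emptyset$.
\end{thm}

\begin{thm}\label{thm2}
Let $R$ be an excellent henselian local domain with real closed residue field and fraction field $L$. Let $F$ be a nonreal field of one of the following types:

$(1)$ $\dim R=2$ and $F$ is a function field in one variable over $L$;

$(2)$ $\dim R=3$ and $F=L$.

Then every quadratic form of rank $\ge 9$ over $F$ is isotropic.
\end{thm}

\begin{remark}
These fields carry valuations with value group $\mathbb{Z}^2$ and $\mathbb{Z}^3$ respectively. Hence they have anisotropic diagonal forms of degree $d$ in $d^2$ and $d^3$ variables respectively, and both bounds are optimal. In particular, $u(F)=8$ in Thm.~\ref{thm2}. We do not settle the case of singular forms in Thm.~\ref{thm1}, nor the remaining cases with $n\ge 2$.
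\end{remark}

In \S\ref{sec2} we isolate from Beraldo's argument a first order property $(B_i)$ of fields. It implies Lang's bound $d^i$ when the field is nonreal, and it also makes sense for real fields. Both theorems rest on the next proposition. A smooth projective scheme over a field of characteristic 0 will be called \emph{componentwise rationally connected} if its geometric connected components are rationally connected and all have the same dimension.

\begin{prop}\label{transfer}
Let $k$ be a real closed field, $L$ a finite extension of $k(\!(x,y)\!)$ and $\kappa\subseteq L$ a finitely generated subfield. There is a field extension $\Omega/\kappa$ with property $(B_2)$ such that
\[
V(\Omega)\neq\emptyset\ \Longrightarrow\ V(L)\neq\emptyset
\]
for every componentwise rationally connected $\kappa$-scheme $V$.
\end{prop}

The field $\Omega$ is built by Weierstra{\ss} preparation, which was used in \cite{CDLR} and \cite{Hu1} to move quadratic forms from power series fields to function fields. To return from $\Omega$ to $L$, we show in \S\ref{sec4} that an approximate zero can be replaced by an exact one, with a required precision that does not depend on the approximate zero. This is done by attaching rational curves, as in \cite{KMM} and \cite{GHS}, in the setting of formal patching \cite{HH}.

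All fields have characteristic 0.

\section{Balanced systems}\label{sec2}

A \emph{balanced system} over a field $K$ consists of finite-dimensional $K$-vector spaces $E,E',M_j,M'_j$ $(1\le j\le s)$ and of

\begin{itemize}
\item homogeneous polynomial maps $\Phi_j:E\to M_j$ of degree $d_j\ge 1$,
\item polynomial maps $\Psi_j:E\times E'\to M_j'$, bihomogeneous of degree $(d_j-1,1)$,
\item linear maps $\mu_\nu:E'\to E$ and $\rho_{j\nu}:M'_j\to M_j$ $(0\le\nu\le b)$, with $\mu_0$ injective,
\end{itemize}
subject to the polynomial identities
\begin{equation}\label{bal}
D\Phi_{j,u}(\mu_\nu v)=\rho_{j\nu}\Psi_j(u,v),\qquad
\sum_\nu D^2\Phi_{j,u}(\mu_\nu v,\mu_\nu v)=0 .
\end{equation}
We say that $K$ has property $(B_i)$ if the $\Phi_j$ have a common nontrivial zero in every balanced system with $\dim E'>\sum_j d_j^i\dim M_j'$. This is a collection of first order sentences, so it is preserved by elementary equivalence and by ultraproducts.

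\begin{lemma}\label{Bi}
$(\mathrm{i})$ A real closed field $k$ has $(B_0)$.

$(\mathrm{ii})$ If $K$ has $(B_i)$, then its algebraic extensions have $(B_i)$ and $K(t)$ has $(B_{i+1})$.

$(\mathrm{iii})$ For $k$ real closed, every algebraic extension of $k(\!(x)\!)(y)$ has $(B_2)$.
\end{lemma}
\begin{proof}
(i) By Tarski's theorem we may take $k=\mathbb{R}$. According to \cite[Lemma~2]{Ber}, homogeneous real polynomial maps $\Phi_j$ of positive degree on $E\ne0$ have a common nontrivial zero if for each $u\neq0$ there are vectors $w_0\neq0,w_1,\dotsc,w_b$ with $D\Phi_{j,u}(w_\nu)=0$ and $\sum_\nu D^2\Phi_{j,u}(w_\nu,w_\nu)=0$. As $\dim E'>\sum\dim M'_j$, some $v\ne0$ satisfies $\Psi_j(u,v)=0$ for all $j$. Take $w_\nu=\mu_\nu v$.

(ii) A system over an algebraic extension is defined over a finite one. Restriction of scalars to $K$ multiplies all dimensions by the same number, which proves the first assertion.

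Given a system over $K(t)$, choose bases. After rescaling the maps, we may assume that their coefficients are polynomials in $t$ of degree $\le c$. Consider the vectors in $E'$, $E$ and $M_j'$ whose entries are polynomials of degree at most $a$, $a+c$ and $d_j(a+c)$ respectively. Together with large enough subspaces of the $M_j$, they form a balanced system over $K$. If $\dim E'>\sum d_j^{i+1}\dim M'_j$, then $(B_i)$ applies to it for large $a$.

(iii) By the Ax--Kochen--Ershov theorem, $k(\!(x)\!)$ is elementarily equivalent to the $x$-adic henselization of $k(x)$. The latter has $(B_1)$ by (i) and (ii). Now apply (ii) again.
\end{proof}

The following construction is the one in the proof of \cite[Thm.~1]{Ber}.

\begin{lemma}\label{nonreal}
Let $C$ be a geometrically integral projective $\kappa$-variety of dimension $m\ge0$ with $\kappa(C)$ nonreal, and let $\Omega/\kappa$ be an extension with property $(B_i)$. Then forms $f_j$ of degrees $d_j$ over $\kappa(C)$ in $N>\sum d_j^{m+i}$ variables have a common nontrivial zero over $\Omega(C)$.

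In particular, this holds over any nonreal field with $(B_i)$ when $N>\sum d_j^i$.
\end{lemma}
\begin{proof}
Let $\bigoplus S_a$ be a homogeneous coordinate ring of $C$. We may assume that $f_j$ has coefficients in $S_{a_j}$. Choose $q_0,\dotsc,q_b\in S_e$ with $q_0\ne0$ and $\sum q_\nu^2=0$. Put
\[
E=S_a^N,\quad E'=S_{a-e}^N,\quad M_j=S_{a_j+d_ja},\quad M'_j=S_{a_j+d_ja-e}.
\]
Let $\Phi_j=f_j$ and $\Psi_j(u,v)=Df_j(u)v$, and let $\mu_\nu$ and $\rho_{j\nu}$ be multiplication by $q_\nu$. Then \eqref{bal} holds. The Hilbert polynomial has degree $m$, so $\dim E'>\sum d_j^i\dim M_j'$ for large $a$. Extend scalars to $\Omega$ and apply $(B_i)$.
\end{proof}

\section{Rational curves with bounded denominators}\label{sec3}

To a finite system $\Phi$ of polynomials over a noetherian ring $B$, Elkik \cite[\S0]{El} attaches an ideal $H(\Phi)$ of the polynomial ring. It is generated by the products of a $p\times p$ Jacobian minor of $p$ members of $\Phi$ with a polynomial that multiplies $(\Phi)$ into the ideal of those $p$ members. On the scheme $\Phi=0$, it cuts out the locus which is not smooth over $B$.

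\begin{lemma}[Elkik, {\cite[Lemme~1]{El}}]\label{elkik}
Let $\Lambda$ be a noetherian $B$-algebra which is $\varpi$-adically complete for a nonzerodivisor $\varpi$. Let $a$ be a tuple in $\Lambda$ with $\Phi(a)\equiv0\pmod{\varpi^n}$. Suppose that $\varpi^c$ lies in the ideal generated by the values of $H(\Phi)$ at $a$, and that $n>2c$. Then $\Phi$ has a zero in $\Lambda$ congruent to $a$ modulo $\varpi^{n-c}$.
\end{lemma}

In this section and the next, $(R,\fm)$ is a 2-dimensional complete noetherian local domain containing $\mathbb{Q}$, with fraction field $L$. We fix forms $f=(f_1,\dotsc,f_s)$ in $R[T_1,\dotsc,T_N]$, of degrees $d_j$, which define a componentwise rationally connected scheme $V\subseteq\mathbb{P}^{N-1}_L$ of dimension $r-1\ge1$. It need not be a complete intersection.

Choose $0\ne\varpi\in\fm$ such that $f$ defines a smooth projective scheme $\mathcal{V}$ over $R[1/\varpi]$. Its fibers are componentwise rationally connected \cite[IV.3.11]{Ko1}. The affine cone $f=0$ is smooth wherever some $\varpi T_i$ is invertible, so $\varpi^h(T)^h\subseteq H(f)+(f)$ for some $h$. Lemma~\ref{elkik} therefore gives:

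\smallskip
$(*)$ if $a\in\Lambda^N$ is unimodular and $f(a)\equiv0\pmod{\varpi^n}$ with $n>2h$, then $f$ has a zero congruent to $a$ modulo $\varpi^{n-h}$.
\smallskip

For $e\ge 1$, consider a vector of polynomials $\gamma(t)=T+g_1t+\dots+g_et^e$. The coefficients of $f(\gamma(t))$ form a system $\Phi_e$ in the unknowns $g_1,\dotsc,g_e$ over the ring $R[T]/(f)$. Let $\Theta_e\subseteq R[T,g]$ be a finite set lifting generators of $H(\Phi_e)$. Its elements can be evaluated on any $\gamma$ of degree $\le e$.

\begin{lemma}\label{curves}
There is an integer $c\ge h$ with the following property. Let $O\supseteq R$ be a complete discrete valuation ring in which $\varpi$ is not a unit, and let $p\in O^N$ be a unimodular zero of $f$. Then there are $e\le c$, vectors $\gamma_1,\dotsc,\gamma_r\in O[t]^N$ of degree $\le e$ and a projection $\pr$ onto $r$ of the $N$ coordinates, such that

$(\mathrm{i})$ $f(\gamma_i(t))=0$ and $\gamma_i(0)=p$;

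$(\mathrm{ii})$ for each $i$ there is $\theta_i\in\Theta_e$ such that $\theta_i(\gamma_i)$ divides $\varpi^c$;

$(\mathrm{iii})$ $\det(\pr\,\gamma_1'(0),\dotsc,\pr\,\gamma'_r(0))$ divides $\varpi^c$;

$(\mathrm{iv})$ some minor of order $N-r$ of $Df(p)$, in the columns omitted by $\pr$, divides $\varpi^c$.
\end{lemma}
\begin{proof}
Otherwise, choose a counterexample for each $c$ and let $(O,p)$ be a nonprincipal ultraproduct of these. By {\L}o\'s's theorem, it suffices to satisfy (i)--(iv) over $O$ for some finite $e$ and $c$.

The ring $O$ is a henselian valuation ring. Hence so is $O_1=O[1/\varpi]$, and the image of $O$ in the residue field $k_1$ of $O_1$ is henselian too \cite[Coro.~4.1.4]{EP}. This image is not all of $k_1$, since $\varpi$ is not a unit in it. Thus $k_1$ is a large field: if a smooth connected $k_1$-variety has a rational point, its rational points are Zariski dense.

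Over a large field, every rational point of a smooth projective rationally connected variety lies on a very free rational curve defined over that field. This is Koll\'ar's theorem \cite[Thm.~1.4]{Ko2}; see \cite{Wi} for its formulation over large fields. So there is a very free morphism $\varphi:\mathbb{P}^1\to\mathcal{V}_{k_1}$ with $\varphi(0)=[\ov p]$. Let $e$ be its degree.

We have $H^1(\varphi^*T_{\mathcal V_{k_1}}(-2))=0$. Hence the derivative at 0, as a map from the scheme of morphisms sending $0$ to $[\ov p]$ into the tangent space at $[\ov p]$, is smooth at $\varphi$. By largeness there are $r-1$ very free morphisms of degree $e$ over $k_1$ through $[\ov p]$ whose derivatives at $0$ are linearly independent. Represent them by $\ov\gamma_1,\dotsc,\ov\gamma_{r-1}\in k_1[t]^N$ with $\ov\gamma_i(0)=\ov p$, and put
\[
\ov\gamma_r(t)=(1+t)^e\,\ov\gamma_1\big(t/(1+t)\big).
\]
Then $\ov\gamma_r'(0)=\ov\gamma_1'(0)+e\ov p$. So the $\ov\gamma_i'(0)$ form a basis of $\ker Df(\ov p)$. Choose $\pr$ to be bijective on this kernel.

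Evaluation at 0 is smooth at a free curve \cite[II.1.7, II.3.5]{Ko1}. This says that the scheme $\Phi_e=0$ is smooth over the cone $f=0$ at $\ov\gamma_i$. Since $O_1$ is henselian, $\ov\gamma_i$ lifts to $\gamma_i\in O_1[t]^N$ satisfying (i). Replacing $t$ by $\varpi^lt$ for large $l$, we get $\gamma_i\in O[t]^N$. The reductions are only reparametrized, so they remain free with independent derivatives.

For suitable choices of $\theta_i$ and of the minor, the elements in (ii), (iii) and (iv) are now units of $O_1$ lying in $O$. Such an element divides a power of $\varpi$.
\end{proof}

\section{From approximate zeros to zeros}\label{sec4}

\begin{prop}\label{exact}
With notation as in \S\ref{sec3}, put $n=5c+1$. Suppose that there is a nonzero $X\in R^N$ such that
\[
f_j(X)\in\varpi^n\,(X_1,\dotsc,X_N)^{d_j}\quad\text{for all }j .
\]
Then $V(L)\neq\emptyset$.
\end{prop}
\begin{proof}
Put $b=2c+1$.

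\medskip
Step 1. \emph{The model.}
By resolution of singularities \cite{Li}, there is a proper birational morphism $Y\to\Spec R$ with $Y$ regular, on which $\fm$ and $(X_1,\dotsc,X_N)$ become invertible. The closed fiber $Y_0$ is a Cartier divisor on $Y$ and a projective curve over $R/\fm$. We write $\eta$ for its generic points. A divisor is called horizontal if it contains no component of $Y_0$.

A general $\mathbb{Q}$-linear combination of the $X_i$ is a section of the invertible ideal they generate. Its divisor $G_0$ is horizontal and meets $Y_0$ only at regular points of the reduced fiber. Divide $X$ by this combination. Then at every point of $Y$, if $\lambda$ is a local equation of $G_0$, the vector $\lambda X$ is regular and unimodular and $f(\lambda X)\equiv0\pmod{\varpi^n}$.

\medskip
Step 2. \emph{The curves.}
By $(*)$, $f$ has a zero $p_\eta\in\wh\cO_\eta^N$ with $p_\eta\equiv X\pmod{\varpi^{n-c}}$. Apply Lemma~\ref{curves} to it, obtaining $\gamma_{\eta,i}$, $\theta_{\eta,i}$ and $\pr_\eta$. By weak approximation, choose $v_1,\dotsc,v_r\in L^N$ with $v_i\equiv\gamma_{\eta,i}'(0)\pmod{\varpi^{n-c}}$ at every $\eta$. Approximating the higher coefficients as well, we get $\gamma^0_{\eta,i}\in\cO_\eta[t]^N$, with the same degree bound, such that
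\[
\gamma^0_{\eta,i}=X+v_it+\cdots,\qquad \gamma^0_{\eta,i}\equiv\gamma_{\eta,i}\pmod{\varpi^{n-c}} .
\]
At each $\eta$, the vectors $v_i$ and $\varpi^{-b}Df(X)v_i$ are integral. So there is an effective horizontal divisor $G$ such that, for all $i$,
\begin{equation}\label{G}
\cO_Y(-G)\,v_i\subseteq\cO_Y^N,\qquad \cO_Y(-G)\,Df(X)v_i\subseteq\varpi^b\cO_Y^s .
\end{equation}

The coefficients of $\gamma^0_{\eta,i}$ and of $\varpi^{c-n}f(\gamma^0_{\eta,i})$ lie in $\cO_\eta$, and so does $\varpi^c/\theta_{\eta,i}(\gamma^0_{\eta,i})$. Choose a closed point $P_{\eta,i}$ in the closure of $\eta$ at which all of these are regular. We take the $P_{\eta,i}$ to be distinct regular points of the reduced fiber, outside $G\cup G_0$, and we call them the \emph{marked points}.

Through each marked point $P$ choose a horizontal prime divisor. It is finite over the henselian ring $R$, hence local, so it meets $Y_0$ only at $P$. Let $H_i$ be the sum of these divisors over the points $P_{\eta,i}$ with second index $i$.

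\medskip
Step 3. \emph{An additive decomposition.}
Let $\mathcal{P}$ consist of the marked points and the points of $G_0\cap Y_0$. Then $U=Y_0\setminus\mathcal{P}$ is affine. Let $\Lambda$ be the ring of functions over $U$ on the formal completion of $Y$ along $Y_0$.

For $P\in\mathcal{P}$, choose parameters $\pi,w$ of $\cO_P$ such that $\pi=0$ defines the reduced fiber. Let $\Lambda_P$ be the completion of the localization of $\wh\cO_P$ at $(\pi)$. It is a discrete valuation ring which receives maps from $\Lambda$, from $\wh\cO_P$ and from $\cO_\eta$, where $\eta$ is the generic point specializing to $P$.

The divisor $H_i$ meets every component of $Y_0$, so it is ample on $Y_0$. Fix $l$ so large that the line bundles $\cM_i=\cO_Y(lH_i-G)$ satisfy $H^1(Y_0,\cM_i|_{Y_0})=0$. We claim that
\begin{equation}\label{cousin}
\Gamma(U,\wh\cM_i)\oplus\bigoplus_{P\in\mathcal P}\wh\cM_{i,P}\longrightarrow\bigoplus_{P\in\mathcal P}\Lambda_P,\qquad (s,(s_P))\longmapsto(s_P-s)
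\end{equation}
is surjective. Modulo $\fm$, its cokernel is the space of principal parts of $\cM_i|_{Y_0}$ at $\mathcal{P}$, divided by the principal parts of sections over $U$. This is $H^1(Y_0,\cM_i|_{Y_0})=0$. The claim follows because both sides are $\fm$-adically complete.

\medskip
Step 4. \emph{Successive approximation.}
By a \emph{local solution} we mean the following data.

\begin{itemize}
\item A zero $Z\in\Lambda^N$ of $f$ with $Z\equiv X\pmod{\varpi^b}$.
\item For $P\in G_0\cap Y_0$, a zero $Z_P\in\lambda^{-1}\wh\cO_P^N$ of $f$ with $\lambda Z_P\equiv\lambda X\pmod{\varpi^b}$.
\item For $P=P_{\eta,i}$, a vector $\gamma_P\in\wh\cO_P[t]^N$, with the degree bound of $\gamma_{\eta,i}$, such that $f(\gamma_P)=0$ and $\gamma_P\equiv\gamma^0_{\eta,i}\pmod{\varpi^b}$, and an element $\varepsilon_P\in\varpi^b\wh\cM_{i,P}$. We then put $Z_P=\gamma_P(\varepsilon_P)$.
\end{itemize}
All $Z_P$ are zeros of $f$ in $\Lambda_P^N$, congruent to $X$ modulo $\varpi^b$. We say that the local solution has \emph{precision} $m$ if $\pr_\eta(Z-Z_P)\in\varpi^m\Lambda_P^r$ for every $P\in\mathcal{P}$.

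A local solution of precision $n-c=4c+1$ exists. Indeed, $(*)$ gives $Z$, the $Z_P$ at unmarked points and the constant terms $\gamma_P(0)$, by corrections divisible by $\varpi^{n-c}$. Lemma~\ref{elkik} for $\Phi_e$ gives the other coefficients of $\gamma_P$, by corrections divisible by $\varpi^{n-2c}$. We take $\varepsilon_P=0$.

Suppose that we have a local solution of precision $m\ge4c+1$. By Lemma~\ref{curves}(iii) and the surjectivity of \eqref{cousin}, we can write
\begin{equation}\label{mismatch}
\pr_\eta(Z-Z_P)=\varpi^{m-c}\sum_{j=1}^r(s_{P,j}-s_j)\,\pr_\eta v_j
\end{equation}
with $s_j\in\Gamma(U,\wh\cM_j)$ and $s_{P,j}\in\wh\cM_{j,P}$.

Add $\varpi^{m-c}\sum s_jv_j$ to $Z$. Near $U$ we have $\cM_j=\cO_Y(-G)$. By \eqref{G} and Taylor's formula, the value of $f$ at the new vector is divisible by $\varpi^{m-c+b}$. By $(*)$, a further correction divisible by $\varpi^{m-2c+b}=\varpi^{m+1}$ makes it a zero of $f$. At an unmarked point, add $\varpi^{m-c}\sum s_{P,j}v_j$ to $Z_P$ and correct $\lambda Z_P$ in the same way.

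At $P=P_{\eta,i}$, add $\varpi^{m-c}\sum_{j\ne i}s_{P,j}v_j$ to $\gamma_P(0)$, and again correct it to a zero of $f$ by a multiple of $\varpi^{m+1}$. The equations $\Phi_e$ now hold modulo $\varpi^{m-c}$. By Lemma~\ref{elkik}, they become exact after the other coefficients of $\gamma_P$ are changed by multiples of $\varpi^{m-2c}$. Finally, add $\varpi^{m-c}s_{P,i}$ to $\varepsilon_P$.

In $\Lambda_P$, the old and new values of $\varepsilon_P$ are divisible by $\varpi^b$, and $\gamma_P'(0)\equiv v_i\pmod{\varpi^b}$. So the total change in $Z_P=\gamma_P(\varepsilon_P)$ is congruent to
\[
\varpi^{m-c}\sum_{j=1}^rs_{P,j}v_j\pmod{\varpi^{m+1}} .
\]
Since $m-2c\ge b$, we have obtained a local solution. By \eqref{mismatch}, it has precision $m+1$.

\medskip
Step 5. \emph{The limit.}
The changes made at stage $m$ are divisible by $\varpi^{m-2c}$. So the process converges to a local solution with $\pr_\eta Z=\pr_\eta Z_P$ for all $P$.

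Apply Taylor's formula to the $N-r$ forms that occur in the minor of Lemma~\ref{curves}(iv). It shows that the remaining coordinates of $Z-Z_P$ are annihilated by a square matrix whose determinant is congruent to that minor modulo $\varpi^b$. As $b>c$, this determinant is nonzero. Hence $Z=Z_P$ in $\Lambda_P^N$.

Put $\mathcal{N}=\cO_Y(G_0+cl\sum H_i)$. Then $Z_P\in\wh{\mathcal N}_P^N$ for each $P\in\mathcal{P}$, so $Z$ extends to a section of $\mathcal{N}^N$ on every infinitesimal neighborhood of $Y_0$. By the theorem on formal functions, $Z$ comes from $H^0(Y,\mathcal{N})^N\subseteq L^N$. Its image in $\Lambda_P^N$ is a unimodular zero of $f$, so it defines a point of $V(L)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\begin{lemma}\label{weier}
Let $S=k[\![x_1,\dotsc,x_n]\!]$ and let $R=S[\theta]$ be a domain which is a finite extension of $S$. Let $B_0\subseteq R$ be a finitely generated subring and $0\ne g\in R$.

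Then, after a linear change of the $x_i$, there is a ring homomorphism $h:B_0\to R$, congruent to the inclusion modulo $g$, whose image is algebraic over $k(\!(x_1,\dotsc,x_{n-1})\!)(x_n)$.
\end{lemma}
\begin{proof}
Let $\varphi\in S[T]$ be the minimal polynomial of $\theta$. Choose a nonzero nonunit of $S$ which is divisible in $R$ by $g\varphi'(\theta)$. After a linear change of variables, Weierstra{\ss} preparation shows that it is associated to a distinguished polynomial $p\in A[x_n]$, where $A=k[\![x_1,\dotsc,x_{n-1}]\!]$. By Weierstra{\ss} division, $S$ is the $p$-adic completion of $A[x_n]$.

Take a monic $\psi\in A[x_n][T]$ with $\psi\equiv\varphi\pmod{p^3}$. By Hensel's lemma, $\psi$ has a root $\theta_1\equiv\theta\pmod{p^2}$ in $R$. By Nakayama's lemma, $R=S[\theta_1]$. Comparing ranks over $S$, we get $R\cong S[T]/(\psi)$. Thus $R$ is the $p$-adic completion of the excellent ring $B=A[x_n][T]/(\psi)$.

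By Popescu's approximation theorem \cite{Po}, a solution in $R$ of a finite system of polynomial equations over $B$ is congruent modulo $p$ to a solution in the henselization of $B$ along $p$. Applying this to a presentation of $B_0$ gives $h$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{transfer}]
Write $L$ as the fraction field of a finite extension $R=k[\![x,y]\!][\theta]$. This is a complete local domain. Enlarging $\kappa$, we may assume that it is the fraction field of a finitely generated subring $B_0\subseteq R$.

For each $0\ne g\in R$, Lemmas~\ref{weier} and \ref{Bi}(iii) give a homomorphism $h_g:B_0\to R$, congruent to the inclusion modulo $g$, whose image lies in a subfield $F_g\subseteq L$ with property $(B_2)$. Choose an ultrafilter on $R\setminus\{0\}$ which contains the set of nonzero multiples of each $g$. Let $\Omega$ be the ultraproduct of the $F_g$. It has property $(B_2)$.

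If $0\ne a\in B_0$ and $g\in a\fm$, then $h_g(a)$ is a unit multiple of $a$. So the $h_g$ define an injection $B_0\to\Omega$, which extends to $\kappa$.

Let $V$ be componentwise rationally connected over $\kappa$ with $V(\Omega)\ne\emptyset$. Replacing it by $V\times\mathbb{P}^1$, we may assume $\dim V\ge1$. Choose defining forms $f_j$ with coefficients in $B_0$, and let $\varpi$ and $n$ be as in Prop.~\ref{exact}. By {\L}o\'s's theorem, there is a multiple $g$ of $\varpi^n$ such that the forms $h_g(f_j)$ have a common nontrivial zero $X$. We may take $X\in R^N$. Then
\[
f_j(X)=\big(f_j-h_g(f_j)\big)(X)\in\varpi^n(X_1,\dotsc,X_N)^{d_j},
\]
and Prop.~\ref{exact} gives $V(L)\ne\emptyset$.
\end{proof}

\begin{remark}\label{complete}
Let $R$ be an excellent henselian local domain of dimension $n$, with residue field $k$ of characteristic 0 and fraction field $L$. By the approximation theorem \cite{Po}, $\wh R$ is a domain, and every $L$-scheme of finite type with a point over $\wh L=\mathrm{Frac}(\wh R)$ has a point over $L$. In particular, $L$ is algebraically closed in $\wh L$. By Cohen's structure theorem, $\wh L$ is finite over $k(\!(x_1,\dotsc,x_n)\!)$.
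\end{remark}

\begin{proof}[Proof of Thm.~\ref{thm1}]
By Remark~\ref{complete}, we may assume that $L$ is finite over $k(\!(x,y)\!)$. Choose a finitely generated nonreal subfield $\kappa$ over which the equations of $V$ are defined, and let $\Omega$ be as in Prop.~\ref{transfer}. Lemma~\ref{nonreal} gives $V(\Omega)\ne\emptyset$.

Since $N>\sum d_j$, the variety $V$ is a point or a Fano variety. It is therefore rationally connected, by Campana \cite{Ca} and Koll\'ar, Miyaoka and Mori \cite{KMM}. Hence $V(L)\neq\emptyset$.
\end{proof}

The same proof applies to every nonreal finite extension of $k(\!(x,y)\!)$.

\section{Isotropic vectors over a curve}

To apply Prop.~\ref{transfer} over a function field, we need a rationally connected family of isotropic vectors.

\begin{prop}\label{sections}
Let $C$ be a smooth projective geometrically connected curve over $\kappa$ with $\kappa(C)$ nonreal. Let $q=\langle a_1,\dotsc,a_9\rangle$ be a quadratic form over $\kappa(C)$, and let $S$ be a nonempty finite set of closed points outside which the $a_i$ are units. Assume that $q$ is isotropic over the completion at each point of $S$. Let $\Omega/\kappa$ have property $(B_2)$.

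Then there are a finite-dimensional $\kappa$-subspace $E\subseteq\kappa(C)^9$ and a smooth locally closed $\kappa$-subvariety $W\subseteq E\setminus\{0\}$ on which $q$ vanishes, such that the geometric components of $W$ are rational and $W(\Omega(\!(\varepsilon)\!))\ne\emptyset$.
\end{prop}
\begin{proof}
Let $B$ be the symmetric bilinear form with $q(X)=B(X,X)$. For $P\in S$, choose a uniformizer $z_P$ and isotropic vectors $\xi_P,\xi'_P$ over the completion with $B(\xi_P,\xi_P')=1$. Adding a lattice in their orthogonal complement, we obtain an $\wh\cO_P$-lattice $\Lambda_P$ which contains both and on which $B$ is integral. Let $\cE$ be the vector bundle which equals $\cO^9$ outside $S$ and has completed stalk $z_P\Lambda_P$ at $P\in S$.

For a divisor $D$ disjoint from $S$, let $\cA_D$ be the space of sections $X$ of $\cO(D)^9$ over $C\setminus S$ with $X\in\xi_P+z_P\Lambda_P$ for all $P\in S$. When nonempty, it is an affine space under $H^0(\cE(D))$ which does not contain $0$. The form $q$ defines a morphism
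\[
q:\cA_D\longrightarrow H^0(\cO(2D-S)).
\]
We use the same notation after extending the base field, and we fix $\ov\kappa\subseteq\ov\Omega$.

\medskip
Step 1. \emph{A rational open subset.}
By Tsen's theorem, $q$ has Witt index 4 over $\ov\kappa(C)$. So the variety of totally isotropic 3-dimensional subspaces is rational over this field and satisfies weak approximation. Choose such a subspace which, at each point above $P\in S$, is close to one containing $\xi'_P$. It defines a subbundle $\cY\subseteq\cE_{\ov\kappa}$ of rank 3 such that $B(\xi_P,\cY)$ generates the ideal $(z_P)$ at those points.

For $y\in H^0(\cY(D))$ we have $q(X+y)=q(X)+2B(X,y)$. Moreover, the linear map
\begin{equation}\label{lin}
B(X,\cdot):H^0(\cY(D))\longrightarrow H^0(\cO(2D-S))
\end{equation}
depends only on $X$ modulo $H^0(\cY(D))$. So the zeros $X$ of $q$ for which \eqref{lin} is surjective form an affine bundle over an open subset of the affine space $\cA_D/H^0(\cY(D))$. If nonempty, this is a smooth rational open subscheme of $q^{-1}(0)_{\ov\kappa}$.

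It suffices to find such a zero $X$ over $\Omega(\!(\varepsilon)\!)$, for some $D$ defined over $\kappa$. We then take $E$ to be the span of $\cA_D$, and $W$ to be the connected component containing $X$ of the smooth locus of the $\kappa$-scheme $q^{-1}(0)$. Its geometric components are conjugate, and one of them is rational.

\medskip
Step 2. \emph{A first isotropic vector.}
By Lemma~\ref{nonreal}, $q$ is isotropic over $\Omega(C)$, so its isotropic vectors are Zariski dense in the cone $q=0$. Choose one, say $\sigma$, which is not orthogonal to $\cY$, nor to $\xi_P$ at any point above $P\in S$.

Let $v$ range over the vectors in $\Omega(C)^9$ which agree with the $\xi_P$ to a fixed high order above $S$, and whose other poles are bounded by a fixed divisor of large degree. The vector
\[
X'=q(v)\sigma-2B(\sigma,v)v
\]
is isotropic, and above $S$ it is close to $-2B(\sigma,\xi_P)\xi_P$.

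At a geometric point $P\notin S$, rescale $\sigma$ so that $\sigma(P)\neq0$. The value $v(P)$, taken in a local trivialization, is arbitrary. Suppose that $X'(P)$ is orthogonal to the fiber $\cY_P$. If $\sigma(P)\not\perp\cY_P$, then either $q(v)$ and $B(\sigma,v)$ both vanish at $P$, or $v(P)$ is orthogonal to the plane $\cY_P\cap\sigma(P)^\perp$. Both conditions have codimension 2. At the finitely many points where $\sigma(P)\perp\cY_P$, we still get a proper closed condition on $v$. Hence for general $v$, the vector $X'(P)$ is not orthogonal to $\cY_P$ at any $P\notin S$.

Multiplying $X'$ by a suitable function, we obtain a divisor $D_0$ on $C_\Omega$, disjoint from $S$, and an isotropic $X_0\in\cA_{D_0}(\Omega)$ such that
\[
B(X_0,\cdot):\cY\longrightarrow\cO(D_0-S)
\]
is surjective. Let $\cK$ be its kernel, of rank 2. Let $\cF\subseteq\cE_\Omega$ be the orthogonal complement of $X_0$. For $P\notin S$, the space $\cF_P/\langle X_0(P)\rangle$ is nondegenerate of rank 7. The totally isotropic plane $\cK_P$ injects into it, because $X_0(P)\notin\cY_P$.

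\medskip
Step 3. \emph{A direction of deformation.}
Take a divisor $D$ over $\kappa$, disjoint from $S$ and of sufficiently large degree. Choose $s\in H^0(C_\Omega,\cO(D-D_0))$ with value 1 on $S$ and with reduced zero divisor $\Sigma$. Then $X_1=sX_0$ lies in $\cA_D(\Omega)$.

We claim that there is $\delta\in H^0(C_\Omega,\cF(D))$ such that $q(\delta)$ vanishes on $\Sigma$ and
\begin{equation}\label{second}
B(\delta,\cdot):H^0(\cK(D))\longrightarrow H^0(\Sigma,\cO(2D)|_\Sigma)\quad\text{is surjective over }\ov\Omega .
\end{equation}

The exact sequence $0\to\cF(D_0)\xrightarrow{s}\cF(D)\to\cF(D)|_\Sigma\to0$ has a boundary map $\partial$ with values in $H^1(\cF(D_0))$. Consider isotropic lines $\ell_P\subseteq\cF(D)_P$, one for each geometric point $P$ of $\Sigma$, and the following two open conditions on them.

(a) For each $P$, the map $\partial$ is surjective on $\bigoplus_{P'\ne P}\ell_{P'}$.

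(b) The linear forms given by pairing with the $\ell_P$ are independent on $H^0(\cK(D))$.

Condition (a) can be satisfied. Indeed, there is $n_0$, independent of $D$, such that $H^1(\cF(D_0+\Sigma'))=0$ whenever $\deg\Sigma'\ge n_0$. So a proper subspace of $H^1(\cF(D_0))$ contains the image of $\cF(D)_P$ for fewer than $n_0$ points $P$. Each fiber is spanned by isotropic lines. We can therefore choose lines at distinct points, one at a time, until their images span $H^1(\cF(D_0))$. Doing this twice, on disjoint sets of points, gives (a).

For (b), choose a line subbundle $\cK_1\subseteq\cK$ and divide $\Sigma$ into two nearly equal parts $\Sigma_1$ and $\Sigma_2$. By the end of Step 2, every linear form on $\cK_P$ is given by an isotropic vector of $\cF_P$. On $\Sigma_1$, take $\ell_P$ not orthogonal to $\cK_1$. On $\Sigma_2$, take it orthogonal to $\cK_1$ but not to $\cK$. For $\deg D$ large, the maps
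\[
H^0(\cK_1(D))\to\cK_1(D)|_{\Sigma_1},\qquad H^0(\cK(D))\to(\cK/\cK_1)(D)|_{\Sigma_2}
\]
are surjective, which gives (b).

The families $(\ell_P)$ are parametrized by a geometrically irreducible $\Omega$-variety. It is the product of the Weil restrictions of the quadrics in $\mathbb{P}(\cF_P)$, for the closed points $P$ of $\Sigma$. The residue fields of these points have $(B_2)$. They are nonreal, because $C$ is smooth and $\Omega(C)$ is nonreal. So the above forms of rank 7 are isotropic by Lemma~\ref{nonreal}, and the parameter variety is $\Omega$-rational.

Hence (a) and (b) hold for some family defined over $\Omega$. By (a), a general element of $\ker\partial\cap\bigoplus\ell_P$ has no zero component. Lift such an element to $\delta\in H^0(C_\Omega,\cF(D))$. Then (b) gives \eqref{second}, and the claim is proved.

\medskip
Step 4. \emph{The deformation.}
For $\deg D$ large, $B(X_1,\cdot)=sB(X_0,\cdot)$ maps both $H^0(\cY(D))$ and $H^0(\cE(D))$ onto the space of sections of $\cO(2D-S)$ which vanish on $\Sigma$. Put
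\[
X=X_1+\varepsilon(\delta+\delta')+\varepsilon^2\delta'',
\]
with unknowns $\delta'\in H^0(\cF(D))$ and $\delta''\in H^0(\cE(D))$. Then
\[
\varepsilon^{-2}q(X)=q(\delta+\delta')+2B(X_1,\delta'')+2\varepsilon B(\delta+\delta',\delta'')+\varepsilon^2q(\delta'').
\]
At $\varepsilon=0$, this expression has a zero with $\delta'=0$, because $q(\delta)$ vanishes on $\Sigma$. Its differential in $(\delta',\delta'')$ at that zero is surjective by \eqref{second}. Hensel's lemma gives a zero $X\in\cA_D(\Omega[\![\varepsilon]\!])$ of $q$ with $X\equiv X_1+\varepsilon\delta\pmod{\varepsilon^2}$.

Modulo $\varepsilon$, we have $B(X,y)\equiv B(X_1,y)$ for $y\in H^0(\cY(D))$, and $\varepsilon^{-1}B(X,y)\equiv B(\delta,y)$ for $y\in H^0(\cK(D))$. By \eqref{second}, these reductions span $H^0(\cO(2D-S))$. So \eqref{lin} is surjective over $\ov\Omega(\!(\varepsilon)\!)$, as required in Step 1.
\end{proof}

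\section{End of the proof}

\begin{proof}[Proof of Thm.~\ref{thm2}]
It suffices to treat a form $q=\langle a_1,\dotsc,a_9\rangle$ with all $a_i\neq0$.

\medskip
Case (1). The existence of an isotropic vector in a given finite-dimensional $L$-subspace of $F^9$ amounts to the existence of a rational point on a projective $L$-scheme. By Remark~\ref{complete}, we may therefore extend scalars to $\wh L$. Replacing the base field by its algebraic closure in $F$, we may assume that $L$ is finite over $k(\!(x,y)\!)$ and that $F=L(C)$, with $C$ smooth, projective and geometrically connected.

Let $S$ be a nonempty finite set of closed points containing the zeros and poles of the $a_i$. At $P\in S$, one of the two residue forms of $q$ has rank $\ge5$. The residue field is a nonreal finite extension of $k(\!(x,y)\!)$, so this residue form is isotropic by the proof of Thm.~\ref{thm1}.

Choose a finitely generated subfield $\kappa\subseteq L$ over which $C$, $q$, the points of $S$ and these isotropic vectors are defined, and such that $\kappa(C)$ is nonreal. By Hensel's lemma, $q$ is isotropic over the completions of $\kappa(C)$ at $S$.

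Let $\Omega$ be given by Prop.~\ref{transfer}, and let $E$ and $W$ be given by Prop.~\ref{sections}. A smooth projective compactification $\ov W$ of $W$ is componentwise rationally connected. It has a point over $\Omega(\!(\varepsilon)\!)$, hence over $\Omega$ by properness. So $\ov W(L)\ne\emptyset$.

There is a rational map from $\ov W$ to the closed subscheme $q=0$ of $\mathbb{P}(E)$. By the Lang--Nishimura lemma, this subscheme has an $L$-point. Thus $q$ is isotropic over $F$.

\medskip
Case (2). By Remark~\ref{complete}, we may assume that $F$ is the fraction field of a finite extension $R=k[\![x,y,z]\!][\theta]$ and that $a_i\in R$. Choose $q_0,\dotsc,q_b\in R$ with $q_0\neq0$ and $\sum q_\nu^2=0$.

Apply Lemma~\ref{weier} to the ring generated by the $a_i$ and the $q_\nu$, with $g=xq_0a_1\cdots a_9$. Then $h(q_0)\neq0$ and $\sum h(q_\nu)^2=0$. Each $h(a_i)/a_i$ lies in $1+\fm_R$ and is therefore a square. So $q$ is isometric over $F$ to $\langle h(a_1),\dotsc,h(a_9)\rangle$.

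In the new coordinates, the $h(a_i)$ and the $h(q_\nu)$ generate a nonreal finite extension $F'\subseteq F$ of $k(\!(x,y)\!)(z)$. By Case (1), the form $\langle h(a_1),\dotsc,h(a_9)\rangle$ is isotropic over $F'$. Hence $q$ is isotropic over $F$.
\end{proof}

\end{document}
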